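\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{How far the Morton-Franks-Williams inequality can fail on positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deficit of the Morton-Franks-Williams inequality can be arbitrarily large, even on closed positive braids. We bound it from the other side for this class (Theorem \ref{main}). If the inequality gives the bound $M$ for a positive braid link, then the braid index is at most $3M(2M+1)$. Applied to high cables, the inequality always recovers at least $1/15$ of the braid index. As an application, a linear program computes the braid index of a positive braid link up to a factor of $15$.
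\end{abstract}

\section{Introduction.}

The HOMFLYPT polynomial $P(v,z)$ of oriented links is determined by
\begin{equation}\label{skein}
v^{-1}P_{K_+}-vP_{K_-}=zP_{K_0},\qquad P_{\rm unknot}=1 .
\end{equation}
Write $d_+$ and $d_-$ for its largest and smallest degrees in $v$.

\medskip
\noindent\textbf{The Morton-Franks-Williams (MFW) inequality \cite{Morton}, \cite{FW}.} {\it The braid index $b_{\cal K}$ of a link type ${\cal K}$ satisfies}
$$
M_{\cal K}:=\tfrac12(d_+-d_-)+1\ \leq\ b_{\cal K}.
$$

Following Kawamuro \cite{Kaw}, we call $D_{\cal K}:=b_{\cal K}-M_{\cal K}$ the {\em deficit}. Her main theorem concerns a crossing of a minimal closed braid. If the other two members of its skein triple can each be destabilized $p$ times positively and $q$ times negatively, then $D_{\cal K}\geq p+q$. Contributions of several crossings can accumulate, and she obtains prime links of arbitrarily large deficit. These are lower bounds for $D_{\cal K}$. We ask how far the accumulation can go.

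For general knots it has no limit. Kanenobu's knots \cite{Kan} contain infinite families with a single HOMFLYPT polynomial and unbounded braid index, see \cite{Tak}. For closed positive braids, Franks and Williams expected the deficit to vanish, and proved this in the presence of a full twist. However, the $(2,7)$-cable of the trefoil is a positive braid knot with $b=4$ and $M=3$ \cite{MS}. Its connected sums have $D=(b-1)/3$, by the additivity theorem of \cite{BM}. More examples were found by Nakamura \cite{Nak} and Stoimenow \cite{Sto}. Gonz\'alez-Meneses and Manch\'on \cite{GM} characterized the positive braids for which $M$ equals the number of strands. As far as we know, it has been open whether $b_{\cal K}$ is bounded by any function of $M_{\cal K}$ on positive braid links.

Theorem \ref{main} gives a quadratic bound. It also treats the method of Morton and Short \cite{MS}, who apply the inequality to a cable. Ng \cite{Ng} raised the possibility that high cables give sharp bounds. We show that on positive braids they are always correct up to a universal factor. We have not been able to prove a linear bound without cabling, and our constants are surely not optimal (Remark \ref{open}).

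The main idea is to let a particle run along the braid, with permission to climb from an underpass to an overpass. Disjoint closed orbits of the particle force $M_{\cal K}$ to be large (Section \ref{limit}). If there are few of them, then a few points meet every closed orbit (Section \ref{pack}). Such a set of points produces a new braid axis with few strands (Section \ref{axis}).

Several ingredients have earlier sources. One-sided turning rules appear in Jones' bowling ball description of the Burau representation \cite{Jones} and in Jaeger's circuit partitions \cite{Jae}. Lemma \ref{flags} is an elementary form of the known relation between the HOMFLYPT polynomial and chains of flags \cite{STZ}, \cite{Trinh}. Its proof uses the positive resolution trees of \cite{FW}. Packing and covering of cycles in arbitrary directed graphs are compared in \cite{Sey}, \cite{RRST}, with bounds weaker than those available for our graphs. The use of random thresholds is standard in that subject. Theorem \ref{geom} is in the spirit of the Wirtinger number bound for the bridge index \cite{BKVV}.

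\section{A limit to non-sharpness of the MFW inequality.}\label{limit}

Throughout, $K$ is the closure of a positive braid word on $n$ strands, and ${\cal K}$ is its link type. We allow identity letters in the word, and $\ell\geq1$ is the number of letters. We draw $K$ in the annulus $A=(\mathbb{R}/\ell\mathbb{Z})\times[0,n+1]$, whose coordinates we call {\em time} and {\em position}. Larger positions are further {\em out}. At each crossing the strand moving outward is drawn on top.

\begin{definition}
The directed graph $\Gamma$ has vertices $(t,j)$ with $t\in\mathbb{Z}/\ell\mathbb{Z}$ and $1\leq j\leq n$. Its arrows go from time $t$ to time $t+1$ along the strands of $K$. When the letter between these times is $\sigma_i$, there is one more arrow $(t,i+1)\to(t+1,i+1)$, called a {\em switch}.
\end{definition}

So a switch passes from the underpass to the overpass. Staying at position $i$ across $\sigma_i$ is not allowed. We regard a {\em path} as a function $h$ from an interval of integers to positions. A {\em turn} is a path on an interval $[a,a+\ell]$. It is {\em falling} if $h(a+\ell)\leq h(a)$, {\em rising} if $h(a+\ell)\geq h(a)$, and a {\em circuit} if it is both.

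\begin{definition}
Let $\nu$ be the largest number of pairwise disjoint circuits, and $\tau$ the least number of vertices meeting every circuit. Let $\nu^*$ be the largest total mass of a system of non-negative masses on circuits for which the circuits through any one vertex have mass at most $1$.
\end{definition}

For example, $\sigma_1^3$ has $\nu=1$, $\nu^*=3/2$ and $\tau=2$. The outermost position is always a circuit, so $\nu^*\geq1$. Inserting identity letters changes none of the three numbers.

Let $K^{(m)}$ be the blackboard $m$-parallel of $K$, with one positive full twist added to the $m$ copies of each component. It is again a closed positive braid.

\begin{theorem}\label{main}
Let ${\cal K}$ be represented by a closed positive braid $K$, on any number of strands.
\begin{enumerate}
\item[{\rm(a)}] We have $b_{\cal K}\leq 3M_{\cal K}(2M_{\cal K}+1)$. In particular $D_{\cal K}\leq b_{\cal K}-\frac13\sqrt{b_{\cal K}}$.
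\item[{\rm(b)}] For all sufficiently large $m$,
$$\frac{b_{\cal K}}{15}\ \leq\ \frac{M_{K^{(m)}}}{m}\ \leq\ b_{\cal K}.$$
\item[{\rm(c)}] We have $\nu^*\leq b_{\cal K}\leq15\,\nu^*$.
\end{enumerate}
\end{theorem}

The number $\nu^*$ is the value of a linear program of polynomial size: send flow from $(0,j)$ to $(\ell,j)$ for each $j$, with shared unit capacities at the vertices. Thus (c) approximates the braid index in polynomial time.

The proof rests on the next two theorems, proved in Sections \ref{pack} and \ref{axis}, and on three lemmas.

\begin{theorem}\label{comb}
We have $\tau\leq M_{\cal K}(2M_{\cal K}+1)$ and $\tau\leq(2+4\ln2)\,\nu^*$.
\end{theorem}

\begin{theorem}\label{geom}
We have $b_{\cal K}\leq3\tau$.
\end{theorem}

Let $F=(F_1\subset\dots\subset F_n=\mathbb{C}^n)$ be a complete flag. The {\em level} of a vector $w\neq0$ is the least $j$ with $w\in F_j$. A {\em chain} is a sequence of flags $F^0,\dots,F^\ell$ in which consecutive flags differ in exactly the $i$-th subspace across a letter $\sigma_i$, and agree across an identity letter. Put
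$$
\mu(K):=\max\{\dim\ker(g-1)\ :\ g\in GL_n(\mathbb{C}),\ gF^0=F^\ell\mbox{ for some chain}\}.
$$
We use three observations.

\begin{enumerate}
\item[(i)] {\it The levels of a vector along a chain form a path.} Across $\sigma_i$ only the levels $i$ and $i+1$ can change. A vector of level $i$ spans $F_i/F_{i-1}$, so it must move to level $i+1$.

\item[(ii)] {\it Disjoint paths on $[0,\ell]$ are the levels of suitable vectors along one chain.} Start with any flag and vectors of the required levels. Across $\sigma_i$ we must choose a new line in the plane $F_{i+1}/F_{i-1}$. If a path goes from $i+1$ to $i$, take the line of its vector. Otherwise take a generic line.

\item[(iii)] {\it If $r$ vectors have distinct levels in $F^0$, and each has the same level in $F^\ell$ as in $F^0$, then $\mu(K)\geq r$.} Extend them to bases adapted to the two flags, and let $g$ map one basis to the other.
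\end{enumerate}

\begin{lemma}\label{flags}
We have $\mu(K)=M_{\cal K}$.
\end{lemma}

\textbf{Proof of Lemma \ref{flags}.} Let $c$ be the number of crossings and $Q_K:=v^{n-c-1}P_K$. We show by induction on $c$ that
\begin{equation}\label{Q}
Q_K=\sum_{k=1}^{\mu(K)}a_k(z)\,(1-v^2)^{k-1},
\end{equation}
where the $a_k$ are Laurent polynomials with non-negative coefficients and $a_{\mu(K)}\neq0$. The extreme $v$-degrees of $Q_K$ are then $0$ and $2\mu(K)-2$, which proves the lemma.

By the Bruhat decomposition, the set of pairs $(F^0,F^\ell)$ is unchanged by braid relations. Rotating the word replaces a chain by $F^1,\dots,F^\ell,gF^1$. So both operations preserve $\mu$. Among the words reachable by them, choose one with the least sum of indices.

Suppose no generator is repeated. Then ${\cal K}$ is the unlink with $k=n-c$ components and $Q_K=z^{1-k}(1-v^2)^{k-1}$. The circuits are the $k$ constant paths at positions $j$ for which $\sigma_j$ does not occur. By (i), a vector fixed by $g$ has one of these $k$ levels in $F^0$. Hence $\mu\leq k$, and equality holds by (ii) and (iii).

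Suppose a generator is repeated. Then for some $i$ there are two cyclically consecutive letters $\sigma_i$ with no $\sigma_{i+1}$ between them: consider the largest repeated index. Take such a pair with $i$ minimal. By minimality $\sigma_{i-1}$ occurs at most once between them. It cannot occur once, since replacing $\sigma_i\sigma_{i-1}\sigma_i$ by $\sigma_{i-1}\sigma_i\sigma_{i-1}$ would lower the sum of indices. So we may assume the word is $\beta\sigma_i^2$. By (\ref{skein}) we have $Q_{\beta\sigma_i^2}=Q_\beta+zQ_{\beta\sigma_i}$. Changing the $i$-th subspace twice amounts to changing it once or not at all, and both cases occur. So $\mu(\beta\sigma_i^2)=\max\{\mu(\beta),\mu(\beta\sigma_i)\}$, and (\ref{Q}) follows.
\hfill$\Box$

\begin{lemma}\label{flux}
We have $\nu\leq M_{\cal K}$. Moreover, for each $j$ there are at most $M_{\cal K}$ disjoint paths $h$ on $[0,\ell]$ with $h(0)\leq j<h(\ell)$.
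\end{lemma}

\textbf{Proof of Lemma \ref{flux}.} The first claim follows from (ii), (iii) and Lemma \ref{flags}.

Given $r$ paths as in the second claim, apply (ii) and put $F=F^0$, $F'=F^\ell$. The $r$ vectors lie in $F_j$ and are independent modulo $F'_j$. So $e_i:=\dim(F_i+F_i')-i$ satisfies $e_j\geq r$. Also $e_n=0$ and $e_i\geq e_{i-1}-1$. Hence $e_i=e_{i-1}-1$ for at least $r$ indices $i$. For each of them,
$$\dim(F_i\cap F_i')=\dim(F_{i-1}\cap F_{i-1}')+2 .$$
Thus $F_{i-1}\cap F'_i$ and $F_i\cap F'_{i-1}$ are proper subspaces of $F_i\cap F_i'$. A vector of $F_i\cap F_i'$ outside both has level $i$ in both flags. By (iii), $M_{\cal K}\geq r$.
\hfill$\Box$

\begin{lemma}\label{cable}
If a list of $N$ circuits, with repetitions allowed, uses each vertex at most $m$ times, then $M_{K^{(m)}}\geq N$.
\end{lemma}

\textbf{Proof of Lemma \ref{cable}.} Cut each component of $K$ at one point, placed within an identity letter. Cut the circuits at these points and at their switches. We obtain intervals on the opened components, and each point lies in at most $m$ of them. Intervals with this property can be coloured with $m$ colours so that intersecting ones get different colours. Use the colours to assign the intervals to the $m$ parallel strands.

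At a crossing of $K$, every parallel underpass crosses every parallel overpass. So each switch can be made between its two assigned strands. No conflict arises, because at a crossing intervals can end only on the underpass and begin only on the overpass. At each cut point, join up the circuits by inserting a suitable positive permutation braid on the $m$ strands. The resulting closed positive braid has $N$ disjoint circuits, so it has $\mu\geq N$.

Replacing the permutation braids by full twists does not decrease $\mu$. Indeed, any two flags in $\mathbb{C}^m$ have a common opposite flag, and opposite flags are joined by a chain for the half twist. Now apply Lemma \ref{flags}.
\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{main}.} Part (a) follows from Theorems \ref{comb} and \ref{geom}, together with $3M(2M+1)\leq9M^2$.

Take masses $y_C$ realizing $\nu^*$, and list each circuit $C$ exactly $\lfloor my_C\rfloor$ times. Lemma \ref{cable} gives $M_{K^{(m)}}\geq m\nu^*-N_0$, where $N_0$ is the number of circuits of $\Gamma$. Cabling a minimal braid for ${\cal K}$, with suitable twists, shows that $K^{(m)}$ has braid index at most $mb_{\cal K}$. Therefore
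$$
\nu^*-\frac{N_0}{m}\ \leq\ \frac{M_{K^{(m)}}}{m}\ \leq\ b_{\cal K}\ \leq\ 3(2+4\ln 2)\,\nu^* .
$$
Since $3(2+4\ln2)<15$, parts (b) and (c) follow.
\hfill$\Box$

\section{Packing and covering circuits.}\label{pack}

Reversing time turns $\Gamma$ into the graph of the reversed word, and exchanges rising and falling turns. We use this symmetry freely.

\begin{lemma}\label{switch}
{\rm(a)} If $(t,x)\to(t+1,x')$ and $(t,y)\to(t+1,y')$ are arrows with $x\geq y$ and $x'\leq y'$, then $(t,x)\to(t+1,y')$ is an arrow. Hence a path that goes from weakly outside another path to weakly inside it can be continued along that other path.

{\rm(b)} If a path contains a rising turn starting at time $a$ and a falling turn starting at time $b\geq a$, then its vertices contain a circuit. In particular the vertices of any closed walk contain a circuit.
\end{lemma}

\textbf{Proof of Lemma \ref{switch}.} Part (a) is clear if $x=y$ or $x'=y'$. Otherwise the two arrows cross, and the required arrow is the switch.

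In (b) we may assume $a<b$. There is $t\in[a,b)$ with $h(t+\ell)\geq h(t)$ and $h(t+\ell+1)\leq h(t+1)$. By (a), the part of $h$ on $[t+1,t+\ell]$ closes up to a circuit. On a closed walk, use the turns before and after an outermost point.
\hfill$\Box$

\medskip
A {\em walk with jumps} of winding number $w\geq1$ is a pair of $w\ell$-periodic functions $h^-\leq h^+$ such that every $(t,h^+(t))\to(t+1,h^-(t+1))$ is an arrow. A {\em jump} is a time, modulo $w\ell$, at which $h^-(t)<h^+(t)$. Given weights $x\geq0$ on the vertices, the weight of the walk is the sum of $x(t,h^-(t))$ over one period.

\begin{lemma}\label{loop}
Let $S$ be a set of vertices and $\theta>0$. Suppose that every falling turn in $S$ has weight at least $\theta$, not counting its first vertex. Then a walk in $S$ with winding number $w$ and $k$ jumps has weight at least $\theta(w-k)$.
\end{lemma}

\textbf{Proof of Lemma \ref{loop}.} The case $w=1$ is clear. For $w\geq2$ we delete one turn in such a way that the quantity $\mbox{weight}+\theta k$ drops by at least $\theta$, and use induction.

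Put $\delta^\pm(t)=h^\pm(t+\ell)-h^\pm(t)$. The cyclic sequence $\dots,\delta^-(t),\delta^+(t),\delta^-(t+1),\dots$ has sum zero. So some non-positive term is followed by a non-negative one.

\textbf{Case 1.} Suppose $\delta^+(t)\leq0\leq\delta^-(t+1)$. By Lemma \ref{switch}(a) there is an arrow from $h^+(t)$ to $h^-(t+\ell+1)$, so we can delete the times $t+1,\dots,t+\ell$. Either one of them is a jump, or the walk on $[t,t+\ell]$ is a falling turn and the deleted weight is at least $\theta$.

\textbf{Case 2.} Suppose $\delta^-(t)\leq0\leq\delta^+(t)$. Then $h^-(t)\leq h^+(t+\ell)$. Delete the same times, letting the new walk arrive at $h^-(t)$ and depart from $h^+(t+\ell)$. This is a jump only if $t$ or $t+\ell$ was one. Either a jump strictly between $t$ and $t+\ell$ disappears, or the walk from $h^+(t)$ to $h^-(t+\ell)$ is a falling turn and the deleted weight is at least $\theta$.
\hfill$\Box$

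\medskip
\textbf{Proof of Theorem \ref{comb}.} {\it The quadratic bound.} Write $M=M_{\cal K}$. By Lemma \ref{flux} and Menger's theorem, there is a set $Z_j$ of at most $M$ vertices meeting every path $h$ on $[0,\ell]$ with $h(0)\leq j<h(\ell)$. Take $Z_0=Z_n=\emptyset$.

Put $j_0=0$ and $Y_0=\emptyset$. Given $j_k$ and $Y_k$, let $j_{k+1}$ be the least $j>j_k$ such that some circuit $C_{k+1}$ with $j_k<C_{k+1}(0)\leq j$ avoids $Y_k\cup Z_j$. Set $Y_{k+1}=Y_k\cup Z_{j_{k+1}}$. The process stops at some $j_s$.

For $k<k'$, both $C_k$ and $C_{k'}$ avoid $Z_{j_k}$, and $C_k(0)\leq j_k<C_{k'}(0)$. If they shared a vertex, following first $C_k$ and then $C_{k'}$ would contradict the choice of $Z_{j_k}$. So the circuits $C_k$ are disjoint, and $s\leq M$.

By minimality, a circuit with $j_k<C(0)<j_{k+1}$ meets $Y_k\cup Z_{j_{k+1}-1}$. A circuit with $C(0)>j_s$ meets $Y_s$. Therefore
$$\bigcup_{k=1}^s\bigl(Z_{j_k}\cup Z_{j_k-1}\cup\{(0,j_k)\}\bigr)$$
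meets every circuit, and $\tau\leq M(2M+1)$.

\medskip
{\it The linear bound.} By linear programming duality there are vertex weights $x\geq0$, of total $\nu^*$, giving every circuit weight at least $1$. Let $f(u)\in[0,\infty]$ be the least weight of a path that starts at $u$ and contains a falling turn, not counting its first vertex. Every arrow $u\to u'$ satisfies $f(u)\leq x(u')+f(u')$. For $r\in[\frac14,\frac34]$ put
$$
U=\{f\geq r\},\qquad V=\{x+f<r\},\qquad X=\{f<r\leq x+f\}.
$$
No arrow goes from $U$ to $V$. So a circuit that avoids $X$ lies in $U$ or in $V$.

A falling turn in $U$ has weight at least $r$, not counting its first vertex. By Lemma \ref{loop}, a closed walk in $U$ of winding number $w$ has weight at least $rw$. Consider next a rising turn in $V$ ending at $u$, and continue it by a path realizing $f(u)$. By Lemma \ref{switch}(b) the whole path has weight at least $1$. So the turn has weight at least $1-r$, not counting its last vertex. By Lemma \ref{loop} with time reversed, a closed walk in $V$ of winding number $w$ has weight at least $(1-r)w$.

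Give each arrow $u\to u'$ in $U$ the length $x(u')/r$, and subtract $1$ from the lengths of the arrows that arrive at time $0$. There is no negative cycle, so these lengths admit a potential. Equivalently, there is a real function $\psi$ on the lift of $U$ to all times $t\in\mathbb{Z}$ such that
$$\psi(t+\ell,j)=\psi(t,j)+1,\qquad \psi(u')\leq\psi(u)+x(u')/r\quad\mbox{for }u\to u' .$$
Choose $\xi\in[0,1)$ uniformly at random. Mark $u'$ if the interval $(\psi(u')-x(u')/r,\ \psi(u')]$ meets $\xi+\mathbb{Z}$. This condition does not depend on the lift, and it has probability at most $x(u')/r$. The integer $\lfloor\psi-\xi\rfloor$ increases by one around a circuit, and it can increase only on entering a marked vertex. So some set of at most $x(U)/r$ vertices meets all circuits in $U$. In the same way $x(V)/(1-r)$ vertices suffice for $V$. Hence
$$
\tau\leq|X|+\frac{\nu^*}{\min\{r,1-r\}} .
$$
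Average over $r\in[\frac14,\frac34]$. A vertex $u$ lies in $X$ with probability at most $2x(u)$, and the mean of $1/\min\{r,1-r\}$ is $4\ln2$. This gives $\tau\leq(2+4\ln2)\nu^*$.
\hfill$\Box$

\section{A new braid axis.}\label{axis}

By inserting identity letters and rescaling time, any finite set of non-crossing times can be made integral. So we now view paths as curves in the diagram that may start and end at any non-crossing time. Lemmas \ref{switch} and \ref{loop} still apply.

\begin{definition}
A {\em colouring} divides every component of $K$, at non-crossing points, into closed arcs that are alternately {\em upper} and {\em lower}, so that no lower arc passes over an upper arc. The unions of the upper and of the lower arcs are $U$ and $V$. The crossings and the division points are called {\em events}, and they are required to occur at distinct times.

An {\em outward loop} is a closed curve in $A$ made of finitely many pieces, each running forward along $U$ or radially outward. It may turn in any way at crossings. An {\em inward loop} is defined likewise, with $V$ and inward radial pieces.
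\end{definition}

We need three lemmas to prove Theorem \ref{geom}.

\begin{lemma}\label{colour}
There is a colouring with $\tau$ upper arcs such that $U$ contains no falling turn and $V$ contains no rising turn.
\end{lemma}

\textbf{Proof of Lemma \ref{colour}.} Choose a set $Z\subset K$ of $\tau$ points meeting every circuit. Move them slightly so that they lie at distinct non-crossing times. By Lemma \ref{switch}(b) every component of $K$ meets $Z$, so $K-Z$ consists of $\tau$ open arcs. Call a path {\em free} if it avoids $Z$. Let $V_0$ be the set of starting points of free paths that contain a falling turn.

On an arc $J$ of $K-Z$, the set $V_0$ is an initial segment, and it does not go beyond the last crossing of $J$. Divide $J$ very slightly after the end of this segment, or very slightly after the start of $J$ if the segment is empty. Colour the first part lower and the second part upper.

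Suppose an overpass is lower. Then the points just before the crossing on the overpass lie in $V_0$. The points at the same times on the underpass are further out, and can switch onto the same paths. So they lie in $V_0$ too, and the underpass is lower. Thus we have a colouring.

Since events occur at distinct times, a rising or falling turn in $U$ or $V$ can be slid slightly so as to avoid the division points. It is then free. So $U$ contains no falling turn, by the definition of $V_0$.

Suppose $k$ is a free rising turn in $V$, ending at a point $y$ of $J$. Then $J$ meets $V_0$, since otherwise its lower part is a short piece without crossings. Take $y'\in V_0\cap J$ equal to $y$ or very slightly before it. Let $h$ be a free path from $y'$ containing a falling turn.

If $h$ passes through $y$, then $k$ is weakly outside $h$ between the times of $y'$ and $y$. So $k$, continued along $h$, is a free path containing a rising turn and a later falling turn. If $h$ does not pass through $y$, then $J$ is the underpass of a crossing between $y'$ and $y$. Slide $k$ backward so that it ends at $y'$, extending its beginning along its strand. It stays free. It also stays rising, since $y'$ is on the outer strand of that crossing. Continue it along $h$. In both cases Lemma \ref{switch}(b) yields a free circuit, a contradiction.
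\hfill$\Box$

\begin{lemma}\label{seam}
Suppose a colouring has $p$ upper arcs, no falling turn in $U$ and no rising turn in $V$. Then there is a colouring with at most $3p$ upper arcs that has no outward loop and no inward loop.
\end{lemma}

\textbf{Proof of Lemma \ref{seam}.} We first destroy the outward loops by opening at most $p$ short gaps in $U$. Lift everything to the strip $\mathbb{R}\times[0,n+1]$. All paths in this proof lie in $U$. A {\em node} is a point of $U$ at a time at which some upper arc starts.

{\it Step 1.} There is an integer function $\psi$ on the nodes such that
\begin{enumerate}
\item[(1)] $\psi$ increases by $1$ under the time shift by $\ell$;
\item[(2)] $\psi(u')\leq\psi(u)$ if $u'$ is outside $u$ at the same time;
\item[(3)] $\psi(u')\leq\psi(u)+1$ if there is a path from $u$ to $u'$.
\end{enumerate}
Paths have bounded duration, because no turn is falling. So modulo the shift this is a finite system of difference constraints. It is solvable provided that every closed sequence of $k$ paths and outward jumps has winding number at most $k$. This is Lemma \ref{loop} with $x=0$ and $\theta=1$, whose hypothesis holds vacuously.

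{\it Step 2.} Call a node {\em high} if $\psi\geq0$. An {\em excursion} is a path from a high node to a high node, possibly a single point. Let $I$ be the set of points $(t,y)$ with $y\leq h(t)$ for some excursion $h$ defined at time $t$. The set $I$ is closed, and is preserved by moving radially inward. It contains all sufficiently late nodes and no sufficiently early point.

Let $J$ be a lifted upper arc and $y\in J-I$. We claim that if $J$ meets $I$ after $y$, then there is a path from $y$ to a high node. At that later time $J$ is weakly inside an excursion $h$. If $h$ starts after $y$ with $J$ weakly inside it, then $J$ passes through a high node at that time, by (2). Otherwise $J$ goes from outside $h$ to weakly inside $h$ after $y$, and we continue along $h$ by Lemma \ref{switch}(a). This proves the claim. By symmetry, if $J$ meets $I$ before $y$, there is a path from a high node to $y$. Both cannot happen, since $y$ would then lie on an excursion. Hence $J\cap I$ is connected.

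If $J$ starts outside $I$ and meets $I$, call the first point of $J\cap I$ an {\em entry}. An entry occurs at a crossing or at the starting time of an excursion, so always at the time of an event. The starting point $s$ of such an arc is a node that is not high, and a path leads from $s$ to a high node. By (3) we have $\psi(s)=-1$. By (1), at most one lift of each upper arc has an entry.

{\it Step 3.} Let $\varepsilon$ be less than a quarter of the least time between events. For each entry, at time $t$ say, remove from its arc a very short open interval around time $t-\varepsilon$. Project these gaps to $A$. There are at most $p$ of them.

Suppose an outward loop avoids the gaps. It has positive winding number, so its lift starts outside $I$ and later reaches $I$. It cannot first reach $I$ by moving radially outward. So it does so along an arc $J$, at an entry, at some time $t$. At time $t-\varepsilon$ the loop is on an arc $J'$, outside $I$. There is no event between $t-\varepsilon$ and $t$, so $J'$ continues to time $t$ and is weakly inside $J$. Hence $J'$ is in $I$ at time $t$, and it too has its entry at time $t$. So the loop passes through the gap of $J'$, a contradiction.

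{\it Step 4.} Reversing time, we likewise open at most $p$ gaps in $V$ that destroy all inward loops. These lie around times $t+\varepsilon$, where $t$ is the time of an event. Choose all endpoints of gaps at distinct times, and give each gap the opposite colour. The gaps contain no crossings, so this is a colouring with at most $3p$ upper arcs.

The new upper arcs lie in the interior of short time windows, across which the rest of $U$ consists of disjoint unbroken strands. An outward loop enters such a window on one of these strands and leaves on one weakly outside it. So it can be rerouted to avoid the new arcs, which is impossible by Step 3. The same argument excludes inward loops.
\hfill$\Box$

\begin{lemma}\label{torus}
If a colouring with $q$ upper arcs has no outward loop and no inward loop, then $b_{\cal K}\leq q$.
\end{lemma}

\textbf{Proof of Lemma \ref{torus}.} Place $K$ in a standard $A\times[-1,1]\subset S^3$. Since no lower arc passes over an upper arc, we may put $U$ above and $V$ below a thin slab $N=A\times[-\eta,\eta]$. The link then crosses $N$ in vertical segments at the division points. Push each segment radially through $N$. Push it to the outer side if $K$ changes there from upper to lower, and to the inner side otherwise. The segments lie at distinct times, so this is an isotopy.

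The link now lies in a collar outside the unknotted torus $\partial N$, and has a diagram on this torus. On the top annulus the diagram consists of the upper arcs, each extended by two outward radial segments. These $q$ arcs run from the inner boundary to the outer boundary. A directed cycle in this oriented diagram, with arbitrary turns at crossings, would be an outward loop. So there is none.

We claim that such a diagram is the diagram of a braid running across the annulus. If it has no crossings, this is clear. Otherwise, since there is no directed cycle, there is a crossing whose two incoming edges come directly from the inner boundary. Together with part of that boundary they bound a disc. The interior of the disc misses the diagram, because an arc inside it could never reach the outer boundary. So we can split off a collar of the inner boundary containing just this crossing, as one braid generator. The claim follows by induction.

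The same argument applies to the bottom annulus, where the arcs run from the outer boundary to the inner one. Thus $\partial N$ is foliated by circles, parallel to the core of $A$, which the diagram crosses transversally and always in the same direction. Each circle is crossed $q$ times. These circles bound meridian discs of the complementary solid torus. So ${\cal K}$ is a closed $q$-braid whose axis is the core of $N$.
\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{geom}.} Lemmas \ref{colour} and \ref{seam} give a colouring with at most $3\tau$ upper arcs and no outward or inward loop. Now apply Lemma \ref{torus}.
\hfill$\Box$

\begin{remark}\label{open}
{\rm One would like to replace Theorem \ref{main}(a) by $b_{\cal K}\leq C\,M_{\cal K}$ for a universal constant $C$. The connected sums in the introduction show that $C$ would be at least $3/2$. By Lemma \ref{flux} and Theorem \ref{main}(c), it would suffice to bound $\nu^*$ linearly in terms of $\nu$ for the graphs $\Gamma$. We leave this open. Kanenobu's knots show that part (a) has no analogue for arbitrary closed braids.}
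\end{remark}

\end{document}
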